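\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{0.3em}{-.5em}{$\bullet$ \ \normalfont\itshape}}
\makeatother
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bB}{{\bf B}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gc}{\gamma_{\rm c}}
\newcommand{\ac}{\alpha_{\rm c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Edge energy and critical angles on a wedge]{Sharp asymptotics of the edge energy and of the critical angles on a wedge with a tangent magnetic field}
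\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a convex wedge with a unit magnetic field tangent to a face, the ground energy $\lambda$ of the Neumann magnetic Laplacian is at most the de Gennes constant $\Theta_0$. We compute the gap $\Theta_0-\lambda$, and the curve on which it closes, at both ends of this curve. For an opening $\pi-\delta$ the gap is given up to $O(\delta^3)$ by a one-dimensional operator with a point interaction. This holds uniformly for all fields, tangent or not. For a tangent field the gap closes when the angle with the edge reaches $g_0\delta+O(\delta^2)$, where $g_0\approx0.315$ has a closed form. Near the right angle the gap follows an explicit quadratic law. For tangent fields nearly parallel or nearly normal to the edge, we prove that $\lambda=\Theta_0$ exactly from a critical opening on, and we give the asymptotics of this opening.
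\end{abstract}

\maketitle

\section{Introduction}

\subsection{The magnetic Laplacian on model domains}

\paragraph{Motivation}
In a polyhedron, the lowest Neumann eigenvalue of $(-ih\nabla-{\bf A})^2$ is asymptotic to $h$ times the smallest ground energy of the model operators on the tangent cones \cite{BDP}. These energies therefore decide whether superconductivity appears along an edge before it appears on the adjacent faces. Their differences measure by how much.

\paragraph{Regular case}
For a unit field on a half-space, the ground energy is smallest when the field is tangent to the boundary. It then equals $\Theta_0\approx0.59$, see \cite{LP,FH}.

\paragraph{Singular cases known}
Let the field be tangent to a face of a convex wedge. Popoff proved that the ground energy is at most $\Theta_0$ \cite[Theorem 3.5]{P13}. He showed that the inequality is strict for small openings, and that it is an equality when the opening is at least $\frac\pi2$ and the field is normal to the edge \cite[Theorem 6.2]{P13}. The quarter space had been treated by Pan \cite{Pan}. Continuity of the energy, and the comparison with the faces for arbitrary fields, are in \cite{P15}.

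A field parallel to the edge leads to a planar sector. After the work of Bonnaillie \cite{Bo05} and of Exner, Lotoreichik and P\'erez-Obiol \cite{ELP}, Kachmar and Sundqvist \cite{KS} proved the strict inequality for all convex sectors. For the opening $\pi-\delta$, Bonnaillie-No\"el, Fournais, Kachmar and Raymond \cite{BFKR} obtained the upper bound $\Theta_0-\frac14C_1^2\delta^2+o(\delta^2)$, with $C_1$ as in \eqref{constants}. These results come from trial states and have no matching lower bound.

\subsection{The operator on a wedge}
For $\alpha\in(0,\pi)$ let
$$\cS_\alpha=\{(s,t):t>0,\ s>t\cot\alpha\},\qquad\cW_\alpha=\cS_\alpha\times\R .$$
The inward normals to the faces are ${\bf n}_+=(0,1,0)$ and ${\bf n}_-=(\sin\alpha,-\cos\alpha,0)$. Up to sign, a unit field is $\bB=(\sin\gamma\,{\bf e},\cos\gamma)$, with ${\bf e}$ a unit vector of $\R^2$ and $\gamma\in[0,\frac\pi2]$. We call $\gamma$ the inclination and put $\beta_\pm=\bB\cdot{\bf n}_\pm$. Let $\lambda(\bB;\cW_\alpha)$ be the bottom of the spectrum of the Neumann magnetic Laplacian on $\cW_\alpha$.

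By symmetry, the tangent case reduces to ${\bf e}=(1,0)$. We then write $\lambda(\alpha,\gamma)$, and we have $\beta_+=0$ and $\beta_-=\sin\alpha\sin\gamma$.

\paragraph{Reduction to the sector}
Let $(y_1,y_2)$ be direct orthonormal coordinates with $y_1$ along ${\bf e}$, and let $D=-i\partial$. Choose the potential $(-y_2\cos\gamma,0,y_2\sin\gamma)$ and take the Fourier transform along the edge, with dual variable $\xi\sin\gamma$. After a change of gauge and a complex conjugation, the fibers have the forms
\begin{equation}\label{fiber}
q_\xi(u)=\int_{\cS_\alpha}|\nabla u|^2+(y_2-\xi)^2|u|^2-2\cos\gamma\,(y_2-\xi)\Re(\bar uD_{y_1}u)\dd y .
\end{equation}
Thus $\lambda(\bB;\cW_\alpha)$ is the infimum of $q_\xi(u)$ over $\xi\in\R$ and normalized $u\in C_0^\infty(\overline{\cS_\alpha})$. This remains true for $\gamma=0$, where each $q_\xi$ is the form of the planar problem. The infimum at fixed $\xi$ is called the band function.

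We use the following facts about tangent fields \cite[Sections 3 and 4]{P13}; see \cite{Bo05} for $\gamma=0$. The essential spectrum of each fiber lies in $[\Theta_0,\infty)$, and it starts at $\Theta_0$ for $\xi=\sqrt{\Theta_0}$. The band function attains its infimum. Hence a minimizing pair $(\xi,u)$ exists whenever $\lambda(\alpha,\gamma)<\Theta_0$.

\subsection{Problematic}
The bound $\lambda(\alpha,\gamma)\le\Theta_0$ raises three questions.
\begin{itemize}
\item Where does the region of equality lie in the $(\alpha,\gamma)$-plane?
\item How large is the gap $\Theta_0-\lambda$ near this region?
\item How far from tangent can the field be while the bound still holds?
\end{itemize}
A soft concavity argument shows that the region of equality has the form $\{\alpha\ge\frac\pi2,\ \gamma\ge\gc(\alpha)\}$. Our results are quantitative. Let $\Phi$ be the de Gennes ground state, and let $K_0\approx0.17$ and $\cF$ be defined by \eqref{constants} and \eqref{defF}.

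For almost flat wedges we prove, uniformly in $\gamma$ (Theorem \ref{T:tangent}),
\begin{gather*}
\Theta_0-\lambda(\pi-\delta,\gamma)=\delta^2\cF(0,\gamma/\delta;C_1)+O(\delta^3),\\
\gc(\pi-\delta)=g_0\delta+O(\delta^2),\qquad g_0=\frac{\Gamma(1/4)^4\,\Phi(0)}{72\pi^2\,\Theta_0^{3/4}}\approx0.315 .
\end{gather*}
Both statements follow from Theorem \ref{T:flat}, which does not assume tangency and answers the third question for such wedges. At $\gamma=0$ they show that the coefficient $\frac14C_1^2\approx0.016$ of \cite{BFKR} is not optimal. The true coefficient is about $0.028$.

Near the right angle we prove, with $r=|\cos\alpha|+\cos^2\gamma$ (Theorem \ref{T:right}),
$$\sqrt{\Theta_0-\lambda(\alpha,\gamma)}=\Big(\tfrac12\Phi(0)^2\cos\alpha+K_0\cos^2\gamma+O(r^{3/2})\Big)_+ .$$

These laws determine $\tan\gc$ up to constant factors for all obtuse openings (Corollary \ref{C:global}). We also prove that $\lambda$ is monotone in $\alpha$ near $\pi$, for every $\gamma$ (Theorem \ref{T:mono}). As a result, for $\gamma$ close to $0$ or to $\frac\pi2$, equality holds if and only if $\alpha\ge\ac(\gamma)$, and we compute $\ac$ asymptotically (Corollary \ref{C:opening}). We expect a critical opening to exist for intermediate inclinations too, but we do not prove this.

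\subsection{Organization of the paper}
Section \ref{S:model} collects estimates for one-dimensional operators, and Section \ref{S:incl} defines $\gc$. Section \ref{S:right} deals with openings close to $\frac\pi2$. Section \ref{S:flat} deals with almost flat wedges in an arbitrary field. Section \ref{S:tangent} returns to tangent fields. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

\section{Model and auxiliary operators}\label{S:model}

\subsection{The de Gennes operator}
Let $\gh_\xi=D_t^2+(t-\xi)^2$ on $\R_+$, with the Neumann condition. We also write $\gh_\xi(\cdot)$ for its quadratic form. We recall some facts from \cite[Section 3.2]{FH}. The first eigenvalue $\mu_1(\xi)$ decreases up to $\xi_0=\sqrt{\Theta_0}$ and then increases, and its minimum $\Theta_0<1$ is non-degenerate. Let $\Phi>0$ be the normalized ground state at $\xi_0$, and put $\rho=\Phi^2$ and $p=t-\xi_0$. Then
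$$\int p\rho=0,\qquad\int p^2\rho=\|\Phi'\|^2=\frac{\Theta_0}2,\qquad\int p^3\rho=\frac{\Phi(0)^2}6 .$$
As a Weber function, $\Phi$ is equivalent at infinity to a multiple of $p^{(\Theta_0-1)/2}e^{-p^2/2}$. Numerically, $\Theta_0\approx0.590106$ and $\Phi(0)\approx0.87304$ \cite{Bo12}. We set
\begin{equation}\label{constants}
C_1=\frac{\Phi(0)^2}3,\qquad\nu=\xi_0\Phi(0)^2,\qquad K_0=\big\langle(\gh_{\xi_0}-\Theta_0)^{-1/2}p\Phi,p\Phi\big\rangle ,
\end{equation}
where the inverse is taken on $\Phi^\perp$.

\begin{rem}
Let $I_j=\langle(\gh_{\xi_0}-\Theta_0)^{-j}p\Phi,p\Phi\rangle$. Since $(\gh_{\xi_0}-\Theta_0)\Phi'=-2p\Phi$ and $\Phi''(0)=0$, we have $I_0=\frac12\Theta_0$, $I_1=\frac14(1-\nu)$ and $I_2=\frac18\Theta_0-\frac1{16}\Phi(0)^4$. H\"older's inequality gives $I_1^{3/2}I_2^{-1/2}\le K_0\le(I_0I_1)^{1/2}$. Hence $0.172<K_0<0.175$.
\end{rem}

\begin{lem}\label{L:W}
Let $W=\Phi'/\Phi$, $Z=W-pW'$ and $\omega=(1-W'^2)\rho$. Then:
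\begin{enumerate}
\item $W(0)=W'(0)=0$, $(\rho W')'=2p\rho$ and $-1<W'\le0$;
\item $\omega\asymp(1+t)^{-2}\rho$ and $|Z|\le C(1+t)^{-1}$;
\item $\int\omega=\nu$ and $\int Z\rho=-C_1$;
\item for smooth compactly supported $w$ on $[0,\infty)$ and $F=\nu^{-1}\int\omega w$, we have
$$\int\rho|w-F|^2\le C\int\omega|w'|^2 .$$
\end{enumerate}
\end{lem}

\begin{proof}
The Riccati equation $W'+W^2=p^2-\Theta_0$ gives $W'(0)=0$. Differentiating it once and twice gives $(\rho W')'=2p\rho$ and $(\rho W'')'=2\omega$. Since $\int p\rho=0$, we get $W'\le0$.

Next, $\big(e^{-p^2/2}(\Phi'+p\Phi)\big)'=(1-\Theta_0)e^{-p^2/2}\Phi$. Therefore
$$W+p=-(1-\Theta_0)\frac{e^{p^2/2}}{\Phi}\int_t^\infty e^{-p^2/2}\Phi<0,\qquad\rho(1+W')=-2\int_t^\infty\rho(W+p)>0 .$$
This proves (1). It also gives $W+p\sim-\frac{1-\Theta_0}{2p}$ and $1+W'\sim\frac{1-\Theta_0}{2p^2}$ at infinity. Since $Z=(W+p)-p(1+W')$, (2) follows.

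For (3), we have $\int\omega=-\frac12\rho(0)W''(0)=\nu$, and an integration by parts gives $\int Z\rho=-\frac12\rho(0)+\int p^3\rho=-C_1$.

For (4), put $z=w-w(0)$. By (2), $\int_t^\infty\rho\le C\sqrt{\rho\omega}$. Integrating by parts, $\int\rho|z|^2\le C\int\sqrt{\rho\omega}\,|z||w'|$, so $\int\rho|z|^2\le C\int\omega|w'|^2$. Finally $|F-w(0)|^2\le C\int\rho|z|^2$, because $\omega\le\rho$.
\end{proof}

\subsection{Auxiliary operators}
For $\beta,\tau\in\R$ and $E\ge0$, put $V(x)=\beta x-\tau$ and $U=V^2+E$. Define
$$m(\beta,\tau,E)=\inf\Big\{\int_0^\infty\nu|f'|^2+U|f|^2\dd x:\ f\in C_0^\infty([0,\infty)),\ f(0)=1\Big\}.$$
Dilating $x$ shows that, for $\ell>0$,
\begin{equation}\label{scaling}
m(\ell^2\beta,\ell\tau,\ell^2E)=\ell\,m(\beta,\tau,E),\qquad m(\ell\beta,\tau,E)\le\max(\ell,\ell^{-1})\,m(\beta,\tau,E).
\end{equation}
If $U\not\equiv0$, let $g$ be the decaying solution of $\nu g''=Ug$ with $g(0)=1$. It is positive, convex and decreasing, its energy is $m$, and $m=-\nu g'(0)$.

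\begin{lem}\label{L:m}
We have $m\asymp(|\beta|+\tau^2+E)^{1/2}$ and $\|Ug\|^2+\|\sqrt Ug'\|^2\le Cm^3$. Moreover, for $F\in H^1(\R_+)$,
\begin{equation}\label{hardy}
|\beta|\,\|F\|^2\le C\int_0^\infty|F'|^2+\min(V^2,|\beta|)|F|^2\dd x .
\end{equation}
\end{lem}

\begin{proof}
For the first claim we may assume $|\beta|+\tau^2+E=1$, by \eqref{scaling}. Any fixed test function gives $m\le C$. We also have $\int_0^1U\ge c_0$, and either $\|f'\|\ge\frac12$ or $|f|\ge\frac12$ on $[0,1]$. Hence $m\ge c_0$.

Multiplying the equation of $g$ by $Ug$ gives the second claim:
$$\|Ug\|^2+\nu\|\sqrt Ug'\|^2=U(0)m-2\nu\beta\int Vgg'\le(\tau^2+E+\sqrt\nu|\beta|)\,m .$$

For \eqref{hardy}, scale to $|\beta|=1$. Then $V^2\ge1$ outside an interval of length at most $2$. On that interval $F$ is controlled by $F'$ and by its norm on the next unit interval.
\end{proof}

The effective operator for almost flat wedges acts on the whole line. For $\kappa>0$ we define its binding energy by
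\begin{equation}\label{defF}
\cF(\beta_+,\beta_-;\kappa)=\Big(\sup_{\tau\in\R,\ \|f\|=1}\Big\{\kappa|f(0)|^2-\int_\R\nu|f'|^2+(\beta_{\operatorname{sgn}x}\,x-\tau)^2|f|^2\dd x\Big\}\Big)_+ .
\end{equation}
We also set
$$\cM(\beta_+,\beta_-,E)=\inf_{\tau\in\R}\big(m(\beta_+,\tau,E)+m(\beta_-,-\tau,E)\big).$$
Splitting the line at $0$, we see that for $E\ge0$
\begin{equation}\label{FM}
\cF(\beta_+,\beta_-;\kappa)>E\iff\cM(\beta_+,\beta_-,E)<\kappa .
\end{equation}
The function $\cM$ is homogeneous of degree $\frac12$, and $\cM\asymp(|\beta_+|+|\beta_-|+E)^{1/2}$. The function $\cF$ is convex in $\kappa$ and at most $\kappa^2/(4\nu)$, with equality when $\beta_\pm=0$. It is therefore locally Lipschitz in $\kappa$, uniformly in $\beta_\pm$.

\begin{lem}\label{L:gamma}
For $\beta\ge0$ we have $\cM(0,\beta,0)=z_0\nu^{3/4}\sqrt\beta$, where $z_0=2\Gamma(\frac34)/\Gamma(\frac14)\approx0.676$.
\end{lem}

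\begin{proof}
Let $\beta>0$. By scaling, $\cM(0,\beta,0)=\nu^{3/4}\sqrt\beta\,\inf_\tau(|\tau|+z(\tau))$, where
$$z(\tau)=\inf_{f(0)=1}\int_0^\infty|f'|^2+(x-\tau)^2|f|^2\dd x=-\frac{\psi'(-\tau)}{\psi(-\tau)}>0$$
and $\psi$ is the solution of $\psi''=x^2\psi$ that decays at $+\infty$. For $x>0$ we can take $\psi=\sqrt x\,K_{1/4}(x^2/2)$, and the expansion of this Bessel function at $0$ gives $z(0)=z_0$.

For $\tau\le0$ we have $z(\tau)\ge z_0$ by comparison of the potentials. For $\tau\ge0$ we use $z'=\tau^2-z^2\ge-z^2$. It gives $z(\tau)\ge z_0/(1+z_0\tau)\ge z_0-z_0^2\tau$. Since $z_0<1$, the infimum is attained at $\tau=0$.
\end{proof}

\section{The critical inclination}\label{S:incl}

For a tangent field, use the variable $x=s\sin\alpha-t\cos\alpha$ in place of $s$. The sector becomes the quadrant $\{x>0,\ t>0\}$, and \eqref{fiber} becomes
\begin{equation}\label{quadrant}
q_{n,\xi}(u)=\int_0^\infty\|u_x\|^2+\gh_\xi(u)+2\Re\langle Mu,u_x\rangle\dd x,\qquad M=n_1\partial_t-in_2(t-\xi).
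\end{equation}
Here $n=(-\cos\alpha,\sin\alpha\cos\gamma)$, and the norms under the integral are those of $L^2(\R_+,{\rm d}t)$. Note that $\|Mu\|^2\le|n|^2\gh_\xi(u)$. The next statement is elementary, apart from the positivity of $\gc$, which comes from \cite{KS}.

\begin{prop}\label{P:soft}
\begin{enumerate}
\item For fixed $\alpha$ and ${\bf e}$, $\lambda(\bB;\cW_\alpha)$ is non-decreasing in $\gamma$.
\item If $\alpha<\frac\pi2$, then $\lambda(\alpha,\gamma)<\Theta_0$.
\item If $\alpha\ge\frac\pi2$, there is $\gc(\alpha)\in(0,\frac\pi2]$ such that $\lambda(\alpha,\gamma)=\Theta_0$ exactly for $\gamma\ge\gc(\alpha)$. Moreover $\sin\alpha\cos\gc(\alpha)$ is a concave function of $-\cos\alpha\in[0,1)$.
\item If $\gamma>\gc(\alpha)$, the band function equals $\Theta_0$ only at $\xi_0$, and $\Theta_0$ is not an eigenvalue of that fiber.
\end{enumerate}
\end{prop}

\begin{proof}
The form \eqref{fiber} is affine in $\cos\gamma\in[-1,1]$, and complex conjugation changes the sign of this parameter. The infimum is thus concave and even in $\cos\gamma$, which gives (1).

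The Rayleigh quotient of $e^{-\kappa x}\Phi(t)$ for $q_{n,\xi_0}$ is $\Theta_0+\kappa^2+\kappa n_1\Phi(0)^2$. This gives (2).

For $n=(1,0)$ the form is $\|u_x+u_t\|^2+\|(t-\xi)u\|^2$. As in \cite[Section 6]{P13}, we apply the de Gennes bound on half-lines, here the diagonal ones, and find that the form is at least $\Theta_0\|u\|^2$. Since $q_{n,\xi}$ is affine in $n$, we get for $0\le n_1\le1$
\begin{equation}\label{axis}
q_{(n_1,0),\xi}(u)-\Theta_0\|u\|^2\ge(1-n_1)\big(\|u_x\|^2+(\mu_1(\xi)-\Theta_0)\|u\|^2\big).
\end{equation}
The set of $n$ in the closed unit disc such that $q_{n,\xi}\ge\Theta_0$ for all $\xi$ is closed, convex and symmetric in $n_2$. By \eqref{axis} it contains $[0,1]\times\{0\}$. Together with $\lambda\le\Theta_0$ and with $\lambda(\alpha,0)<\Theta_0$ from \cite{KS}, this gives (3).

If $\gamma>\gc$, then $n$ is a convex combination of $(n_1,0)$ and $(n_1,\sin\alpha\cos\gc)$, with positive weight on the first point. So $q_{n,\xi}-\Theta_0$ dominates a positive multiple of the right side of \eqref{axis}. This gives (4).
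\end{proof}

\section{Openings close to a right angle}\label{S:right}

\begin{theo}\label{T:right}
Put $r=|\cos\alpha|+\cos^2\gamma$ and $L=\frac12\Phi(0)^2\cos\alpha+K_0\cos^2\gamma$. There are $r_0,C>0$ such that, for $r\le r_0$,
$$(L-Cr^{3/2})_+\le\sqrt{\Theta_0-\lambda(\alpha,\gamma)}\le(L+Cr^{3/2})_+ .$$
\end{theo}

\begin{proof}
We have $|n|\le C\sqrt r$ and $q_{n,\xi}\ge(1-|n|)\mu_1(\xi)$. For small $r$ we may therefore assume $|\xi-\xi_0|\le1$. Let $\varphi$ be the positive normalized ground state of $\gh_\xi$, and let $P$ be the projection on $\varphi^\perp$. For $\kappa\in[0,1]$ put
$$\kappa_\xi=(\kappa^2+\mu_1(\xi)-\Theta_0)^{1/2},\qquad S=(\gh_\xi-\Theta_0+\kappa^2)^{1/2}\ \text{ on }\varphi^\perp .$$
Then $|\xi-\xi_0|+|\mu_1'(\xi)|\le C\kappa_\xi$, and $S^2\ge c_0\gh_\xi$ on $\varphi^\perp$. Write $u=f(x)\varphi+v$ with $v=Pu$. We have
$$R(u):=q_{0,\xi}(u)-(\Theta_0-\kappa^2)\|u\|^2=\int_0^\infty|f'|^2+\kappa_\xi^2|f|^2+\|v_x\|^2+\|Sv\|^2\dd x .$$

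Now expand the last term of \eqref{quadrant}:
$$\langle Mu,u_x\rangle=f\bar f'\langle M\varphi,\varphi\rangle+f\langle M\varphi,v_x\rangle+\bar f'\langle Mv,\varphi\rangle+\langle Mv,v_x\rangle .$$
Here $\langle M\varphi,\varphi\rangle=-\frac12n_1\varphi(0)^2+\frac i2n_2\mu_1'(\xi)$. We integrate by parts in $x$ the contribution of $n_1\varphi(0)^2$, and also the second term. All the remaining integrals are $O(|n|)R(u)$. Hence
\begin{multline*}
q_{n,\xi}(u)-(\Theta_0-\kappa^2)\|u\|^2\\
=(1+O(|n|))R(u)+\tfrac12n_1\varphi(0)^2|f(0)|^2-2\Re\langle f(0)M\varphi,v(0)\rangle .
\end{multline*}

Replace the factor $1+O(|n|)$ by one of its bounds $\theta=1\pm C|n|$. For given traces at $x=0$, the infimum of $R$ is $\kappa_\xi|f(0)|^2+\langle Sv(0),v(0)\rangle$. Minimizing then in $v(0)$, we obtain $|f(0)|^2$ times
\begin{equation}\label{bracket}
\theta\kappa_\xi+\tfrac12n_1\varphi(0)^2-\theta^{-1}\langle S^{-1}PM\varphi,PM\varphi\rangle .
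\end{equation}
The operator $S$ is real, so the scalar product has no term in $n_1n_2$. Its coefficients are smooth in $(\xi,\kappa^2)$. It thus equals $K_0n_2^2+O(n_1^2+n_2^2\kappa_\xi)$. Also $\varphi(0)^2=\Phi(0)^2+O(\kappa_\xi)$. Therefore \eqref{bracket} equals
$$(1+O(\sqrt r))\kappa_\xi-L+O(r^{3/2}).$$

Take $C$ large and then $r_0$ small. For $\kappa=(L+Cr^{3/2})_+$ this quantity is non-negative for all $\xi$, so $\lambda\ge\Theta_0-\kappa^2$. If $\kappa=L-Cr^{3/2}$ is positive, the quantity is negative at $\xi=\xi_0$, so $\lambda<\Theta_0-\kappa^2$.
\end{proof}

\begin{cor}\label{C:right}
As $\alpha$ decreases to $\frac\pi2$,
$$\cos^2\gc(\alpha)=\frac{\Phi(0)^2}{2K_0}|\cos\alpha|+O(|\cos\alpha|^{3/2}).$$
The function $\gc$ is continuous on $[\frac\pi2,\pi)$, and $0<\gc<\frac\pi2$ on $(\frac\pi2,\pi)$.
\end{cor}

\begin{proof}
The expansion follows from the theorem and the monotonicity in $\gamma$. A non-negative concave function on $[0,1)$ that is positive somewhere is continuous and positive on $(0,1)$. We conclude by Proposition \ref{P:soft}(3).
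\end{proof}

\section{Almost flat wedges}\label{S:flat}

In this section $\alpha=\pi-\delta$ and the field is arbitrary.

\begin{theo}\label{T:flat}
There are $\delta_0,C>0$ such that, for $0<\delta\le\delta_0$ and every unit field $\bB$,
$$\cF(\beta_+,\beta_-;C_1\delta-C\delta^2)\le\big(\Theta_0-\lambda(\bB;\cW_{\pi-\delta})\big)_+\le\cF(\beta_+,\beta_-;C_1\delta+C\delta^2).$$
\end{theo}

By \eqref{FM}, the inequality $\lambda<\Theta_0$ thus holds if $\cM(\beta_+,\beta_-,0)<C_1\delta-C\delta^2$. It fails if $\cM(\beta_+,\beta_-,0)\ge C_1\delta+C\delta^2$. To see this second case one cannot allow any error in the energy. We therefore replace localization formulas by an exact identity.

\subsection{An identity for the quadratic form}
We fix $A>0$ and assume, until the proof of the theorem, that $\delta$ is small and
\begin{equation}\label{H}
E\ge0,\qquad|\beta_+|+|\beta_-|+E\le A\delta^2 .
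\end{equation}
Constants may depend on $A$, and $\cM$ stands for $\cM(\beta_+,\beta_-,E)$. The two normals make the angle $\delta$, so $\sin\gamma\le(|\beta_+|+|\beta_-|)/\sin\delta\le C\delta$.

Divide the coordinate $y_1$ by $\cos\gamma$. After a change of gauge, \eqref{fiber} becomes
$$\|(D_{y_1}-y_2)u\|^2+\|D_{y_2}u\|^2+\tan^2\gamma\,\|(D_{y_1}-\xi)u\|^2$$
on a sector of opening $\pi-\delta'$, with $\delta'=\delta(1+O(\gamma^2))$. Let $\Pi=-i\nabla-\frac12(y_2,-y_1)$ and ${\bf v}=\tan\gamma\,{\bf e}$. In this gauge, $\lambda$ is the infimum over $\zeta\in\R$ and normalized $u$ of
\begin{equation}\label{Q}
Q_\zeta(u)=\|\Pi u\|^2+\|({\bf v}\cdot\Pi+{\bf v}\wedge y-\zeta)u\|^2 .
\end{equation}
This also holds for $\gamma=0$.

The bisector cuts the new sector into two halves $\Omega_\pm$. In direct orthonormal coordinates $(s,t)$ adapted to the corresponding face,
$$\Omega_\pm=\{t>0,\ x>0\},\qquad x=\pm s-kt,\qquad k=\tan\tfrac{\delta'}2=\tfrac\delta2+O(\delta^3).$$
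The components $(a_\pm,b_\pm)$ of ${\bf v}$ in these frames satisfy
$$|a_\pm|\le C\delta,\qquad b_\pm=\beta_\pm(1+O(\delta^2)),\qquad|a_+-a_-|=k|b_++b_-| .$$

On $\Omega_\pm$ we write
$$u=e^{i(\xi_0-t/2)s}\,\Phi(t)\,w_\pm ,$$
and we drop the index when no confusion is possible. We regard $w$ as a function of $(x,t)$, but $w_s$ and $w_t$ always denote its derivatives in the coordinates $(s,t)$. The function $u$ is continuous across the bisector if and only if
\begin{equation}\label{match}
e^{-ik\chi(t)}w_+(0,t)=e^{ik\chi(t)}w_-(0,t),\qquad\chi(t)=\tfrac12t^2-\xi_0t .
\end{equation}
The last term of \eqref{Q} has density $\rho|\cL w|^2$, where
$$\cL w=aD_sw+bD_tw-ibWw+(a\xi_0-\zeta-bs)w .$$
Let $j\in\{+,-\}$ be an index for which $|b_j|$ is smallest, and put $\tau=a_j\xi_0-\zeta$. Then $a_\pm\xi_0-\zeta=\tau+O(|b_\pm|)$ on both sides. With $V_\pm(x)=b_\pm x\mp\tau$, we get
\begin{equation}\label{Lw}
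|\cL w\pm V_\pm(x)w|\le C\delta(|w_s|+|w_t|)+C|b_\pm|(1+t)|w|\quad\text{on }\Omega_\pm .
\end{equation}
Finally we define
\begin{gather*}
d(x)=\int_0^\infty\rho|w_t-iW'w_s|^2+\omega|w_s|^2\dd t,\qquad G(u)=-\int_0^\infty Z\rho\,|w_\pm(0,t)|^2\dd t,\\
\cT(u)=\sum_\pm\int_0^\infty\Big(d_\pm(x)+\int_0^\infty\rho\big(|\cL w_\pm|^2+E|w_\pm|^2\big)\dd t\Big)\dd x\ \ge0 .
\end{gather*}
By \eqref{match}, $G$ does not depend on the side.

\begin{lem}\label{L:identity}
For $u$ in the form domain,
$$Q_\zeta(u)-(\Theta_0-E)\|u\|^2=\cT(u)-2kG(u).$$
\end{lem}

The proof combines the ground state substitution with an integration by parts of the current. The second step is the classical device behind the lower bound of the magnetic Laplacian by the field strength.

\begin{proof}
Let $u$ be smooth with compact support, and put $(j_s,j_t)=\Im(\bar w\,(w_s,w_t))$. The equation of $\Phi$ gives
$$|\Pi u|^2-\Theta_0|u|^2=\rho(|w_s|^2+|w_t|^2)+\partial_t(\rho W|w|^2)-2p\rho j_s .$$
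Since $2p\rho=(\rho W')'$ and $\partial_tj_s-\partial_sj_t=2\Im(\bar w_tw_s)$,
$$-2p\rho j_s=\partial_s(\rho W'j_t)-\partial_t(\rho W'j_s)+2\rho W'\Im(\bar w_tw_s).$$
The current $J=\Re(\bar u\Pi u)$ has components $J_s=\rho j_s-p|u|^2$ and $J_t=\rho j_t$. Completing the square, we obtain
$$|\Pi u|^2-\Theta_0|u|^2=\rho|w_t-iW'w_s|^2+\omega|w_s|^2+\operatorname{div}\big(W'J_t,\ Z|u|^2-W'J_s\big).$$

We integrate this over $\Omega_\pm$. There is no flux through the faces, because $W'(0)=Z(0)=0$. On the bisector, $t$ has the same value from both sides, and the vector $(J_t,-J_s)$ does not depend on the direct frame. The fluxes of $W'(J_t,-J_s)$ therefore cancel. The field $(0,Z|u|^2)$ contributes $k\int Z|u|^2\dd t=-kG(u)$ on each side. This proves the identity.

The two squares equal $|i\Pi_tu+W'\Pi_su-Zu|^2$ and $(1-W'^2)|\Pi_su+pu|^2$. By Lemma \ref{L:W} and the trace theorem, all terms are continuous for the form norm. The identity thus extends by density.
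\end{proof}

\subsection{Lower bound}

\begin{prop}\label{P:lower}
Assume \eqref{H}. For all $\zeta$ and all $u$ in the form domain,
\begin{gather}
\cM\,G(u)\le C_1(1+C\delta)\,\cT(u),\label{low1}\\
(|\beta_-|+E)\int_{\Omega'}|u|^2\le C\,\cT(u),\qquad\Omega'=\Omega_-\cup(\Omega_+\cap\{x<1\}).\label{low2}
\end{gather}
Moreover there is $A'>0$ such that $2kG(u)\le\frac12\cT(u)$ whenever $|\tau|\ge A'\delta$.
\end{prop}

\begin{proof}
By density we may take $u$ smooth with compact support. In the first three steps we work on one half $\Omega_\pm$. Let $\cT_0$ and $\cT_1$ be the contributions of $0<x<1$ and of $x>1$ to $\cT$ on this half. We use two transverse averages,
$$F(x)=\nu^{-1}\int\omega\,w(x,t)\dd t,\qquad H(x)=\int\rho\,w(x,t)\dd t .$$
We have $\partial_xw=\pm w_s$, and the $t$-derivative at fixed $x$ is $w_t\pm kw_s$. Also $\int\omega|w_t|^2\dd t\le2d$. The Cauchy--Schwarz inequality and Lemma \ref{L:W}(4) then give, for every $x$,
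\begin{equation}\label{slice}
\nu|F'|^2\le d,\qquad|F-H|^2+\int\rho|w-F|^2+\omega(|w_s|^2+|w_t|^2)\dd t\le Cd .
\end{equation}

\smallskip\noindent{\sc Step 1: the trace.}
Let $h(x)=\int\sqrt{\rho\omega}\,|w-F|^2\dd t$. By \eqref{slice}, $h+|h'|\le Cd$, so
\begin{equation}\label{trace}
h(0)+|F(0)-F(1)|^2\le C\cT_0 .
\end{equation}
Since $|Z|\rho\le C\sqrt{\rho\omega}$ and $-\int Z\rho=C_1$, expanding $w(0,t)$ around $F(1)$ yields
\begin{equation}\label{G}
G\le C_1\big(|F(1)|+C\sqrt{\cT_0}\big)^2 .
\end{equation}

\smallskip\noindent{\sc Step 2: the potential.}
In this step and the next, norms are taken on $x>1$. We write $V$ for $V_\pm(x-1)$; the estimate \eqref{Lw} still holds with this function. Put
$$N^2=\nu\|F'\|^2+\|VH\|^2+E\|H\|^2 .$$
Integrate \eqref{Lw} against $\rho$, and use \eqref{slice} and $\int\rho^2/\omega<\infty$. We get
$$|VH|\le\Big(\int\rho|\cL w|^2\dd t\Big)^{1/2}+C\delta\sqrt d+C|b||H| .$$
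Hence $N\le(1+C\delta)\sqrt{\cT_1}+C|b|\,\|H\|$. On the other hand,
$$\min(V^2,|b|)|F|^2\le2|VH|^2+2|b||F-H|^2 ,$$
so \eqref{hardy} and \eqref{slice} give $|b|\,\|H\|^2\le C(N^2+\cT_1)$. As $|b|\le C\delta^2$, these two inequalities imply
\begin{equation}\label{N}
N\le(1+C\delta)\sqrt{\cT_1},\qquad|b|\,\|H\|^2\le C\cT_1 .
\end{equation}

\smallskip\noindent{\sc Step 3: comparison with the half-line.}
Suppose that $|\tau|\le A'\delta$, with $A'$ to be chosen. Then $m=m_\pm:=m(b_\pm,\mp(-\tau),E)$, that is $m_+=m(b_+,\tau,E)$ and $m_-=m(b_-,-\tau,E)$, is $O(\delta)$. If $m>0$, let $g$ be the corresponding minimizer, translated to $[1,\infty)$, and let $U=V^2+E$. Its equation gives
$$mF(1)=\int_1^\infty\nu g'F'+UgH\dd x+\int_1^\infty Ug\,(F-H)\dd x .$$
By Lemma \ref{L:m} and \eqref{slice}, the right side is bounded in modulus by $\sqrt m\,N+Cm^{3/2}\sqrt{\cT_1}$. Therefore $\sqrt m\,|F(1)|\le(1+C\delta)\sqrt{\cT_1}$. We insert this in \eqref{G} and use the Cauchy--Schwarz inequality:
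$$mG\le C_1\big((1+C\delta)^2+Cm\big)(\cT_0+\cT_1)\le C_1(1+C\delta)(\cT_0+\cT_1).$$
This also holds if $m=0$.

\smallskip\noindent{\sc Step 4: conclusion.}
Adding the two halves gives
\begin{equation}\label{sum}
(m_++m_-)G\le C_1(1+C\delta)\cT .
\end{equation}
By \eqref{scaling}, $m_++m_-\ge(1-C\delta^2)\cM$. This proves \eqref{low1} for $|\tau|\le A'\delta$.

If $|\tau|\ge A'\delta$, multiply $({\bf v},\zeta)$ by $A'\delta/|\tau|$ in \eqref{Q}, keeping the sector fixed. This does not increase $\cT$, and it preserves all the bounds used above. So \eqref{sum} holds, now with $m_++m_-\ge c_0A'\delta$ by Lemma \ref{L:m}. We choose $A'$ such that $c_0A'\delta\ge\max(\cM,4C_1\delta)$. This gives \eqref{low1} and the last assertion.

Steps 1 and 2 did not use any bound on $\tau$. By \eqref{N} and \eqref{slice}, $|b_-|\int_{\Omega_-}|u|^2\le C\cT$. Here $F$ on $(0,1)$ is controlled by $F$ on $(1,2)$ and by $F'$. Next, \eqref{match} and \eqref{trace} give
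$$|F_+(0)|^2\le C(|F_-(0)|^2+\cT)\le C\Big(\int_{\Omega_-}|u|^2+\cT\Big).$$
By \eqref{slice}, the same bound holds for the mass of $u$ in $\Omega_+\cap\{x<1\}$. Since $E\|u\|^2\le\cT$, \eqref{low2} follows.
\end{proof}

\subsection{Upper bound}
The matching of phases across the bisector goes back to \cite{CG,BFKR,KS}. We add the usual first-order transverse corrector, which produces the coefficient $\nu$.

\begin{prop}\label{P:upper}
Assume \eqref{H}. There are $\zeta$ and $u$ in the form domain such that $G(u)=C_1$ and $\cT(u)\le\cM+C\delta^2$.
\end{prop}

\begin{proof}
The function $m$ is upper semicontinuous in $\tau$. By \eqref{scaling}, we can thus choose $\tau\ne0$, and hence $\zeta$, such that $m_++m_-\le\cM+C\delta^2$. Then $m_\pm$ and $\tau$ are $O(\delta)$. With the corresponding minimizers $g=g_\pm$, set
$$w_\pm=g(x)\pm ig'(x)W(t)+(1-x)_+\big(e^{\pm ik\chi(t)}-1\mp ig'(0)W(t)\big).$$
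Then $w_\pm(0,t)=e^{\pm ik\chi(t)}$. So \eqref{match} holds and $G=C_1$.

On $0<x<1$ the functions $g'$, $g''$ and $V_\pm$ are $O(\delta)$. Hence $w_s$, $w_t$ and $\cL w$ are $O(\delta)(1+t)^3$, and this region contributes $O(\delta^2)$ to $\cT$.

On $x>1$ we have
$$w_s=\pm g'+ig''W,\qquad w_t-iW'w_s=g''WW'-k(g'\pm ig''W).$$
By Lemma \ref{L:m}, $\|g'\|^2\le C\delta$ and $\|g''\|^2+\|V_\pm g'\|^2\le C\delta^3$. By \eqref{hardy}, $b_\pm^2\|g\|^2\le C\delta^3$. Using \eqref{Lw}, we obtain on this region
\begin{gather*}
\int d\dd x\le\nu\|g'\|^2+C\delta^3,\qquad\|\sqrt\rho\,\cL w\|\le\|V_\pm g\|+C\delta^{3/2},\\
E\|\sqrt\rho\,w\|^2\le E\|g\|^2+C\delta^3 .
\end{gather*}
Since $\|V_\pm g\|\le C\delta^{1/2}$, the half $\Omega_\pm$ contributes at most $m_\pm+C\delta^2$ to $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flat}]
Fix $A$ such that $\cM\le2C_1\delta$ implies \eqref{H}. Then take $C$ large and $\delta_0$ small.

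Let $0\le E<\cF(\beta_+,\beta_-;C_1\delta-C\delta^2)$. By \eqref{FM}, $\cM<C_1\delta-C\delta^2$. The function of Proposition \ref{P:upper} then satisfies $\cT-2kG<0$, and Lemma \ref{L:identity} gives $\lambda<\Theta_0-E$. This proves the left inequality.

Now let $E=\cF(\beta_+,\beta_-;C_1\delta+C\delta^2)$, so that $\cM\ge C_1\delta+C\delta^2$. If $\cM\le2C_1\delta$, then \eqref{low1} gives $2kG\le\cT$ for all $\zeta$ and $u$. Hence $\lambda\ge\Theta_0-E$.

If $\cM>2C_1\delta$, multiply $\sin\gamma$ and $E$ by $(2C_1\delta/\cM)^2$, keeping ${\bf e}$ fixed. By homogeneity we are in the previous case. The new value of $E$ is not larger, and by Proposition \ref{P:soft}(1) neither is the new value of $\lambda$. So again $\lambda\ge\Theta_0-E$.
\end{proof}

\section{Particular case: a tangent field}\label{S:tangent}

\subsection{The gap and the critical inclination}

\begin{theo}\label{T:tangent}
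As $\delta\to0$ we have, uniformly in $\gamma\in[0,\frac\pi2]$,
$$\Theta_0-\lambda(\pi-\delta,\gamma)=\delta^2\cF(0,\gamma/\delta;C_1)+O(\delta^3).$$
The main term is positive if and only if $\gamma<g_0\delta$, and
$$\gc(\pi-\delta)=g_0\delta+O(\delta^2),\qquad g_0=\frac{C_1^2}{z_0^2\nu^{3/2}}=\frac{\Gamma(1/4)^4\,\Phi(0)}{72\pi^2\,\Theta_0^{3/4}} .$$
In particular, the ground energy of the planar sector satisfies
$$\lambda(\pi-\delta,0)=\Theta_0-\frac{\Phi(0)^2}{36\,\xi_0}\,\delta^2+O(\delta^3).$$
\end{theo}

\begin{proof}
Here $\beta_+=0$ and $\beta_-=\sin\gamma\sin\delta$. By \eqref{FM} and Lemma \ref{L:gamma}, $\cF(0,\beta;\kappa)>0$ if and only if $z_0^2\nu^{3/2}\beta<\kappa^2$. Theorem \ref{T:flat} then gives $\sin\gc\sin\delta=g_0\delta^2(1+O(\delta))$, which is the expansion of $\gc$. The second expression of $g_0$ follows from $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$.

For $\gamma\ge2g_0\delta$, both the gap and the main term vanish. For $\gamma\le2g_0\delta$ we have $\beta_-=\gamma\delta(1+O(\delta^2))$. We apply Theorem \ref{T:flat}, the scaling $\cF(0,\ell^2\beta;\ell\kappa)=\ell^2\cF(0,\beta;\kappa)$, and the Lipschitz dependence on $\kappa$. Finally $\cF(0,0;C_1)=C_1^2/(4\nu)=\Phi(0)^2/(36\xi_0)$.
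\end{proof}

Together with Corollary \ref{C:right}, this describes $\gc$ on the whole obtuse range up to a bounded factor.

\begin{cor}\label{C:global}
For $\frac\pi2<\alpha<\pi$,
$$\tan\gc(\alpha)=R(\alpha)\,\frac{\cot(\alpha/2)}{\sqrt{-\cos\alpha}} ,$$
where $R$ extends to a positive continuous function on $[\frac\pi2,\pi]$. Its end values are $R(\frac\pi2)=\sqrt{2K_0}/\Phi(0)\in(0.67,0.68)$ and $R(\pi)=2g_0\approx0.63$.
\end{cor}

\subsection{Monotonicity and the critical opening}

\begin{theo}\label{T:mono}
There is $\delta_*>0$ with the following property. Let $\gamma\in[0,\frac\pi2]$ and $\pi-\delta_*\le\alpha_1<\alpha_2<\pi$. If $\lambda(\alpha_2,\gamma)<\Theta_0$, then $\lambda(\alpha_1,\gamma)<\lambda(\alpha_2,\gamma)$.
\end{theo}

\begin{proof}
The energy is continuous in $\alpha$ \cite{P15}. Considering its minimum over $[\alpha_1,\alpha_2]$, we see that it suffices to prove the following: if $\delta$ is small and $\lambda:=\lambda(\pi-\delta,\gamma)<\Theta_0$, then every slightly smaller opening has a strictly smaller energy.

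Put $E=\Theta_0-\lambda$ and $\beta=\sin\gamma\sin\delta$. By Theorem \ref{T:flat} and \eqref{FM},
\begin{equation}\label{size}
\cM(0,\beta,E)\ge C_1\delta-C\delta^2,\qquad c_0\delta^2\le\beta+E\le C\delta^2 .
\end{equation}
Let $c=\tan\gamma=O(\delta)$ and $s_-=\max(-s,0)$. In the frame of the tangent face, \eqref{Q} is gauge equivalent to
$$Q_\zeta(u)=\|(D_s-t)u\|^2+\|D_tu\|^2+\|(cD_s-\zeta)u\|^2$$
on $\{t>\varepsilon s_-\}$, where $\varepsilon=\cos\gamma\tan\delta$. Let $(\zeta,u)$ be a minimizing pair. Then $2kG(u)=\cT(u)>0$, so Proposition \ref{P:lower} gives $|\tau|\le A'\delta$. Hence $|\zeta|\le C\delta$.

\smallskip\noindent{\sc Deformation.}
We transport $u$ to the sector $\{t>(\varepsilon+h)s_-\}$ by
$$u_h(s,t)=e^{-ihs_-^2/2}\,u(s,t-hs_-).$$
This preserves the norm. It replaces $D_s-t$ by $D_s-t+h1_{s<0}D_t$, and $D_s$ by $D_s+h1_{s<0}(D_t+s_-)$. Therefore
\begin{gather*}
P(h):=Q_\zeta(u_h)-\lambda\|u_h\|^2=P_1h+P_2h^2,\\
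P_2=\int_{s<0}|D_tu|^2+c^2|(D_t+s_-)u|^2 .
\end{gather*}
We must show that $P_1<0$.

Fix $\eta\in(0,\frac12)$ and take $h=-\eta\varepsilon$. The new wedge has opening $\pi-\delta_1$, with $\tan\delta_1=(1-\eta)\tan\delta$. Its parameter $\beta_1$ lies between $(1-\eta)\beta$ and $\beta$. We write $k_1$, $G_1$ and $\cT'$ for its slope and for the values of $G$ and $\cT$ at $u_h$, with the same $E$. The constants below do not depend on $\eta$.

\smallskip\noindent{\sc Lower bound for $P(h)$.}
The function $\cM$ is homogeneous and non-decreasing in $E$. By \eqref{size},
$$\cM(0,\beta_1,E)\ge\sqrt{1-\eta}\,(C_1\delta-C\delta^2),\qquad\text{while}\quad2k_1=(1-\eta)\delta+O(\delta^3).$$
So \eqref{low1} gives $2k_1G_1\le\sqrt{1-\eta}\,(1+C\delta)\cT'$. For $\delta$ small in terms of $\eta$, Lemma \ref{L:identity} yields
\begin{equation}\label{Pbelow}
P(-\eta\varepsilon)\ge\tfrac\eta4\,\cT'>0 .
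\end{equation}

\smallskip\noindent{\sc Upper bound for $P_2$.}
The functions $u$ and $u_h$ have the same mass in $\{s<1\}$, and this set is contained in $\Omega'$. By \eqref{low2} and \eqref{size}, $\delta^2\int_{s<1}|u|^2\le C\cT'$.

Let $\psi(s)$ be a cut-off equal to $1$ for $s\le0$ and to $0$ for $s\ge1$. Since $u$ is an eigenfunction, $Q_\zeta(\psi u)=\lambda\|\psi u\|^2+(1+c^2)\|\psi'u\|^2$. Hence
$$\delta^2\int_{s<0}|(D_s-t)u|^2+|D_tu|^2\le C\cT' ,$$
and the same bound holds for $u_h$. On the new sector we have $\delta s_-\le Ct$. Moreover
$$ct\,u_h=(cD_s-\zeta)u_h-c(D_s-t)u_h+\zeta u_h .$$
As $c$ and $\zeta$ are $O(\delta)$, it follows that $\delta^2c^2\|s_-u\|^2\le C\cT'$. Altogether $\varepsilon^2P_2\le C\cT'$.

With \eqref{Pbelow} we obtain $-\eta\varepsilon P_1\ge(\frac\eta4-C\eta^2)\cT'$. Choosing $\eta$ small, and then $\delta_*$ small, gives $P_1<0$.
\end{proof}

\begin{cor}\label{C:opening}
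There is $\gamma_*>0$ such that, for $\gamma\in(0,\gamma_*)\cup(\frac\pi2-\gamma_*,\frac\pi2]$, there is an angle $\ac(\gamma)\in[\frac\pi2,\pi)$ with
$$\lambda(\alpha,\gamma)=\Theta_0\iff\ac(\gamma)\le\alpha<\pi .$$
It satisfies
\begin{align*}
\ac(\gamma)&=\pi-\frac\gamma{g_0}+O(\gamma^2)&&\text{as }\gamma\to0,\\
\ac(\gamma)&=\frac\pi2+\frac{2K_0}{\Phi(0)^2}\cos^2\gamma+O(\cos^3\gamma)&&\text{as }\gamma\to\frac\pi2 .
\end{align*}
\end{cor}

\begin{proof}
The function $\gc$ is continuous and positive, and it tends to $0$ at $\pi$. Suppose that $\gamma>0$ is below the minimum of $\gc$ on $[\frac\pi2,\pi-\delta_*]$. Then the set of equality is a non-empty, relatively closed subset of $(\pi-\delta_*,\pi)$. By Theorem \ref{T:mono} it is an interval $[\ac,\pi)$.

For the other end, consider $\sin\alpha\cos\gc$ as a concave function of $-\cos\alpha$. By Corollary \ref{C:right} it is continuous, vanishes at $0$ and is positive afterwards. It is therefore non-decreasing near $0$. So $\gc$ decreases strictly from $\frac\pi2$ on some interval $[\frac\pi2,\alpha_0]$. On $[\alpha_0,\pi)$ its supremum is less than $\frac\pi2$. For $\gamma$ above this supremum, the set of equality is again an interval $[\ac,\pi)$.

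In both cases $\gc(\ac(\gamma))=\gamma$. The expansions follow from Theorem \ref{T:tangent} and Corollary \ref{C:right}.
\end{proof}

\begin{rem}
The existence of $\ac(\gamma)$ for every $\gamma>0$ amounts to the monotonicity of $\gc$. Our arguments give this monotonicity outside a compact subinterval of $(\frac\pi2,\pi)$, and they leave it open on that subinterval. We also do not know whether Proposition \ref{P:soft}(4) holds on the critical curve itself.
\end{rem}

\end{document}
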